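# A short proof of the crowding theorem for fully commutative permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunawan, Pan, Russell and Tenner proved that if a weak order cover of 321-avoiding permutations preserves the support and changes the RSK insertion tableau, then the larger permutation is crowded. We prove this directly from the rule for inserting into one row, using one short induction and one count. The same argument gives a quantitative strengthening. We also give short proofs of their boolean core criterion and their classification of minimal crowded permutations.

## 1. Introduction

### Definitions

A *word* is a sequence of distinct positive integers, and permutations are written as words. We write $X<y$ if every letter or element of $X$ is less than $y$, and similarly $y<X$. Intervals consist of integers.

Let $P(X)$ be the RSK insertion tableau of a word $X$, and let $R(X)$ be the set of entries in its first row. We need two standard facts [S].

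* **Insertion rule.** $R(Xx)$ is obtained from $R(X)$ by adding $x$ and deleting ("bumping") the least entry greater than $x$, if there is one.
* If $w\in S_n$ avoids 321, then $P(w)$ has at most two rows. Hence $R(w)$ determines $P(w)$, whose second row is $Z(w)=[1,n]\setminus R(w)$.

The fully commutative permutations are exactly those that avoid 321 [BJS]. A set of integers is *crowded* if, for some $r\ge1$, it contains at least $r+2$ of some $2r+1$ consecutive integers. A 321-avoiding permutation $w$ is *crowded* if $Z(w)$ is crowded.

The permutation $vs_i$ is $v$ with positions $i$ and $i+1$ exchanged. It *covers* $v$ in the right weak order if $v(i)<v(i+1)$, or equivalently if $\ell(vs_i)=\ell(v)+1$. Going up in this order only adds inversions, so everything below a 321-avoiding permutation avoids 321. The *support* $\operatorname{supp}(v)$ is the set of $i$ such that $s_i$ occurs in a reduced word for $v$.

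### Previous work

The main result of Gunawan, Pan, Russell and Tenner is the following.

**Theorem 1** ([G, Theorem 4.10]). *Let $v$ and $w$ be fully commutative permutations with $w=vs_i$, $\ell(w)=\ell(v)+1$ and $i\in\operatorname{supp}(v)$. If $P(v)\ne P(w)$, then $w$ is crowded.*

They deduce that $w$ is uncrowded exactly when it has the same insertion tableau as its boolean core [G, Corollary 4.11]. They also classify the minimal crowded permutations [G, Theorem 5.15]. Their companion paper [G′] shows that the uncrowded tableaux are exactly the tableaux of boolean permutations.

The only earlier proof of Theorem 1 that I know is the one in [G]. It passes through nine intermediate statements (4.1–4.9), which locate a 3142 pattern and track the positions and insertion columns of two sequences of letters. These statements rely on a containment theorem (3.4), a four-part lemma on bumping (2.14), and results on longest increasing subsequences (2.12, 2.13, 3.6).

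### What is new

We replace all of this with one invariant, Lemma 3, which holds for arbitrary words. The entire proof is Section 2, and it gives a stronger statement. Put
$$c_i(v)=\#\{j>i: v(j)\le i\}=\#\{j\le i: v(j)>i\}.$$

**Theorem 2.** *Let $w=vs_i$ be a 321-avoiding permutation that covers $v$, and suppose that $P(v)\neq P(w)$. Then, for some $r\ge c_i(v)$,*
$$\bigl|Z(w)\cap[i+1,\;i+1+2r]\bigr|\ \ge\ r+1+c_i(v).$$

If $c_i(v)=0$, then the first $i$ letters of $v$ are $1,\dots,i$ in some order, so sorting $v$ by undoing descents never uses $s_i$. Thus $i\in\operatorname{supp}(v)$ implies $c_i(v)\ge1$, and Theorem 2 implies Theorem 1.

Sections 3 and 4 are not needed for Theorem 1. Section 3 proves the boolean core criterion and extends it to reduced words in which each letter may occur up to $k$ times. Section 4 proves the classification of minimal crowded permutations. No result of [G] or [G′] is used in any proof.

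The idea of running two insertions side by side comes from the proof of [G, Theorem 3.4], as do the observations leading to (1) and (2) below. The extra entry $e$ also appears in [G, Section 4], which likewise ends by counting in an interval. Following a single discrepancy between two rows is the familiar "second-class particle" device for Hammersley's process; see [CG]. The simplification here is to carry the count along in the induction, so that the history of the insertion never has to be reconstructed.

## 2. The proof

**Lemma 3.** *Let $bB$ be a word with first letter $b$. Then either $R(bB)=R(B)$, or $R(bB)=R(B)\sqcup\{e\}$ for some $e\ge b$ such that*

$(*)$ *at most half of the letters of $B$ that are $\le e$ belong to $R(B)$.*

*Proof.* If $B$ is empty, take $e=b$. Assume the lemma for $B$, and append a letter $x$. Equal rows stay equal, so suppose that $R(bB)$ has the extra entry $e$.

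Suppose first that $x$ does not bump $e$. Then $x$ bumps the same entry from both rows, or bumps nothing from either, so $e$ remains the extra entry. If $x<e$, the bumped entry is also less than $e$. If $x>e$, nothing below $e$ changes. In both cases the number of row entries below $e$ is unchanged, so $(*)$ persists.

Suppose now that $x$ bumps $e$. If $R(B)$ has no entry above $e$, both rows become $R(B)\cup\{x\}$. Otherwise $x$ bumps from $R(B)$ the least such entry $e'$, and $e'$ becomes the extra entry. On passing from $(B,e)$ to $(Bx,e')$, the counts in $(*)$ gain exactly one row entry, namely $x$, and at least two letters, namely $x$ and $e'$. So $(*)$ persists. ∎

*Proof of Theorem 2.* Write $v=AabB$ and $w=AbaB$, where $a<b$ and $A$ has $i-1$ letters. Since $w$ avoids 321,
$$A<b\quad\text{and}\quad a<B,\qquad\text{and hence}\qquad a\le i<b. \tag{1}$$
The last inequalities hold because $a$ is less than the $n-i$ letters of $bB$, and $b$ exceeds the $i$ letters of $Aa$.

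If $a$ bumped an entry from $R(A)$, it would bump the same entry from $R(Ab)=R(A)\cup\{b\}$. This would give $R(Aba)=R(Aab)$, and so $P(w)=P(v)$. Therefore $R(A)<a$, and in $w$ the letter $a$ bumps $b$. No letter of $B$ can bump an entry $\le a$, so
$$R(A)<a,\qquad R(v)=R(A)\sqcup\{a\}\sqcup R(bB),\qquad R(w)=R(A)\sqcup\{a\}\sqcup R(B). \tag{2}$$

In particular $R(bB)\ne R(B)$. Take $e$ from Lemma 3, and let $r$ be the number of entries of $R(B)$ that are $\le e$. The $i+1$ letters of $Aab$ are all $\le e$, and by $(*)$ so are at least $2r$ letters of $B$. Hence $e\ge i+1+2r$, and
$$I:=[i+1,\;i+1+2r]\subseteq[a+1,\,e].$$

By (2), $R(w)$ has exactly $r$ entries in $[a+1,e]$. These include the $c_i(v)$ letters of $B$ that are $\le i$: if such a letter $y$ were bumped by $x$, then $b\,y\,x$ would be a 321 pattern. Those letters lie outside $I$, so
$$0\le |R(w)\cap I|\le r-c_i(v).$$
Since $|I|=2r+1$, we get $|Z(w)\cap I|\ge r+1+c_i(v)$. ∎

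This completes the proof of Theorem 1.

**Example.** Let $v=4162\,37\,85$ and $w=4162\,73\,85$, so that $i=5$, $b=7$ and $B=85$. Then $R(B)=\{5\}$ and $R(bB)=\{5,8\}$, so $e=8$ and $r=c_5(v)=1$. The interval $I=[6,8]$ lies entirely in $Z(w)=\{4,6,7,8\}$.

Lemma 3 and (2) also give the containment theorem [G, Theorem 3.4]:
$$Z(v)\subseteq Z(w)\qquad\text{whenever $v\le w$ and $w$ avoids 321.} \tag{3}$$

## 3. The boolean core

For a 321-avoiding $w\in S_n$, define a lattice path and its greatest fall by
$$h_w(t)=|R(w)\cap[1,t]|-|Z(w)\cap[1,t]|,\qquad \delta(w)=\max_{0\le s\le t\le n}\bigl(h_w(s)-h_w(t)\bigr).$$
The path has steps $\pm1$, and it is nonnegative because $P(w)$ is standard. A fall of at least 3 contains a fall of exactly 3, which has $r+2$ down steps among $2r+1$ steps for some $r\ge1$. Conversely, a crowded interval gives a fall of at least 3. So
$$w\text{ is crowded}\iff\delta(w)\ge3 .$$

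The inequalities (1) hold for every cover of 321-avoiding permutations. They show that a cover by $s_i$ raises $c_i$ by one, and it clearly fixes every other $c_j$. This recovers the known fact that $c_i(w)$ is the number of occurrences of $s_i$ in any reduced word for $w$.

For $k\ge1$, call $u$ a *$k$-core* of $w$ if $u\le w$ and $c_i(u)=\min(k,c_i(w))$ for all $i$. A permutation is *boolean* if its reduced words repeat no letter. So a 1-core is a boolean permutation below $w$ with the same support as $w$, which is the *boolean core* of [G].

**Theorem 4.** *Let $w$ avoid 321 and let $k\ge1$. Then $w$ has a $k$-core, and for every $k$-core $u$,*
$$P(u)=P(w)\iff\delta(w)\le 2k.$$
*In particular, $w$ is uncrowded if and only if it has the same insertion tableau as its boolean core.*

*Proof.* **Existence.** We have $c_0(w)=c_n(w)=0$ and
$$c_j(w)-c_{j-1}(w)=\mathbf 1[w(j)>j]-\mathbf 1[w^{-1}(j)<j].$$
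Suppose some $c_j(w)$ exceeds $k$, and let $[p,q]$ be a maximal interval of such indices. Then $w(p)>p$ and $w(q+1)\le q+1$. So some $i\in[p,q]$ has $w(i)\ge i+1\ge w(i+1)$, and $i$ is a descent. Undoing this descent lowers $c_i$ by one. Repeating the step produces a $k$-core.

**Suppose $P(u)\ne P(w)$.** In a saturated chain from $u$ to $w$, take the last cover $v<vs_i$ at which $P$ changes. Then $c_i(u)\le c_i(v)<c_i(w)$, so $c_i(u)=k$ and $c_i(v)\ge k$. Theorem 2 gives $\delta(w)=\delta(vs_i)\ge 2k+1$.

**Suppose $P(u)=P(w)$.** Let $J=[s+1,t]\subseteq[1,n]$. In the insertion of $u$, each $z\in Z(u)\cap J$ is bumped by a smaller, later letter $x$. Different $z$ give different $x$, and each $x$ lies in $R(u)$ because $u$ avoids 321.

If $x\notin J$, then $x\le s<z$. In that case either $x$ lies to the right of position $s$, or $z$ lies in the first $s$ positions. Each alternative occurs at most $c_s(u)\le k$ times. Thus $|Z(u)\cap J|\le|R(u)\cap J|+2k$ for every $J$, and $\delta(w)=\delta(u)\le2k$. ∎

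## 4. Minimal crowded permutations

Call $u=z_1x_1z_2x_2\cdots z_tx_t\in S_{2t}$ a *zigzag* if
$$z_1<\dots<z_t,\qquad x_1<\dots<x_t,\qquad z_j>x_j\ \ (j\le t),\qquad z_j>x_{j+1}\ \ (j<t).$$
A zigzag avoids 321, since it is a union of two increasing sequences. Its *span* is $\max\{l-j+1: z_j>x_l\}$.

The direct sum $u\oplus u'$ is the word $u$ followed by $u'$, with the letters of $u'$ shifted above those of $u$. Below, $\mathrm{id}$ denotes an identity permutation of any size, possibly empty.

**Theorem 5.** *The minimal crowded permutations in the right weak order are exactly the permutations $\mathrm{id}\oplus u\oplus\mathrm{id}$, where $u$ is a zigzag of span 3.*

*Proof.* **Step 1: reduction to indecomposable permutations.** The path of $u\oplus u'$ is the concatenation of the two paths, and neither goes below its starting height. So $\delta(u\oplus u')=\max(\delta(u),\delta(u'))$. The elements below $u\oplus u'$ are the sums $v\oplus v'$ with $v\le u$ and $v'\le u'$. Hence a permutation is minimal crowded exactly when one of its indecomposable summands is minimal crowded and all the others are single fixed points.

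**Step 2: an indecomposable minimal crowded $w\in S_n$ is a zigzag.** At any descent, write $w=AbaB$. By minimality, undoing the descent changes $P$, so (2) applies. The last letter of $A$, if any, lies in $R(A)$ and so is less than $a$. The first letter of $B$, if any, exceeds $b$, since otherwise it would bump $b$ and force $R(bB)=R(B)$.

This shows that
$$w(j)<w(j+2) \tag{4}$$
whenever $j$ or $j+1$ is a descent. If neither is a descent, (4) is trivial. So (4) holds for all $j\le n-2$.

Now let $j$ be an ascent. As $w$ is indecomposable, the largest of the first $j$ letters exceeds the smallest of the remaining letters. By (4), the former is in position $j-1$ or $j$, and the latter is in position $j+1$ or $j+2$. Three of these four possibilities contradict (4) or $w(j)<w(j+1)$. Therefore $2\le j\le n-2$ and
$$w(j)<w(j+2)<w(j-1)<w(j+1). \tag{5}$$

Thus every ascent lies between two descents. No two descents are adjacent, because $w$ avoids 321. So the descents are $1,3,\dots,n-1$, and (4) and (5) show that $w$ is a zigzag.

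**Step 3: which zigzags are minimal crowded.** Let $u$ be a zigzag of span $\sigma$. Each $x_j$ bumps $z_j$, so the down steps of $h_u$ are $z_1,\dots,z_t$, where $z_t=2t$. The height just before step $z_j$ is $\#\{l:x_l<z_j\}-j+1$. Hence the path has maximum height $\sigma$. It ends at height 0, so $\delta(u)=\sigma$. Since $z_j>x_{j+1}$ for $j<t$, the path is positive on $[1,2t-1]$.

A permutation $v$ covered by $u$ is obtained by exchanging some pair $z_jx_j$. In the insertion of $v$, the letter $x_l$ bumps $z_l$ for $l<j$, bumps nothing for $l=j$, and bumps $z_{l-1}$ for $l>j$. So $Z(v)=Z(u)\setminus\{2t\}$, and $h_v$ is $h_u$ with its last step turned upward. Its greatest fall is from height $\sigma$ to height 1, so $\delta(v)=\sigma-1$.

By (3), a crowded permutation is minimal exactly when everything it covers is uncrowded. For $u$, this means $\sigma\ge3>\sigma-1$, that is, $\sigma=3$. ∎

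We finish by translating Theorem 5 into the form given in [G].

**Corollary 6** ([G, Theorem 5.15]). *A permutation $w$ is minimal crowded if and only if all of the following hold.*

* (a) *Its descent set is $\{d,d+2,\dots,d+2k\}$ for some $d$ and some $k\ge2$.*
* (b) *The set $\{w(d),w(d+2),\dots,w(d+2k)\}$ is crowded.*
* (c) *It fixes every point outside $[d,d+2k+1]$.*
* (d) *The pattern 415263 occurs in $w$, and every occurrence is consecutive.*
* (e) *For $0\le j\le k-2$, the word $w(d+2j)\cdots w(d+2j+5)$ has pattern 415263 or 315264.*

*Proof.* The zigzags with $t=3$ are 415263 and 315264, and each inequality defining a zigzag involves at most two neighbouring pairs. So (a), (c) and (e) together say exactly that $w=\mathrm{id}\oplus u\oplus\mathrm{id}$ for a zigzag $u$ with $t=k+1\ge3$.

Every inversion of such a $w$ comes from a pair $z_jx_l$ of $u$ with $j\le l$. So the occurrences of 415263 correspond to the subsequences
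$$z_{j_1}x_{l_1}z_{j_2}x_{l_2}z_{j_3}x_{l_3},\qquad j_1\le l_1<j_2\le l_2<j_3\le l_3,\qquad z_{j_1}>x_{l_3}.$$
An occurrence from $z_j$ to $x_l$ therefore exists exactly when $z_j>x_l$ and $l-j+1\ge3$. It is consecutive exactly when $l-j+1=3$. Thus (d) says that $u$ has span 3.

A zigzag of span 3 has $t\ge3$, so Theorem 5 shows that (a), (c), (d) and (e) characterize the minimal crowded permutations. Condition (b) follows from them, since its set is then $Z(w)$. ∎
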